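\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{thmIV}{Theorem IV}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ini}{in}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{The poles of Segre zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Segre zeta function of a homogeneous ideal is rational, and each of its poles is of the form
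$-1/d$, where $d$ is the degree of a generator of a minimal homogeneous reduction. We study which
of these degrees give poles. The two lowest always do, with their full multiplicity. Up to a common
rescaling of the degrees there is no other constraint: any set of the remaining ones may cancel.
For reductions with three generators we give the answer without rescaling. Cancellation occurs
even for the ideal of a nonsingular variety.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $Z\subseteq\Pbb^N$ be a complete intersection of hypersurfaces of degrees $d_1,\dots,d_r$.
The push-forward to $\Pbb^N$ of its Segre class is obtained by evaluating
\begin{equation}\label{eq:ci}
\frac{d_1t}{1+d_1t}\cdots\frac{d_rt}{1+d_rt}
\end{equation}
at the hyperplane class $H$. This function does not depend on $N$, and the degrees can be read off
from its poles.

Aluffi \cite{A17} attached such a function to every homogeneous ideal $I$ of
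$S=\Cbb[x_1,\dots,x_n]$. (Our ideals will be nonzero and proper.) For $N\ge n$, let
$\iota:Z_N\hookrightarrow\Pbb^N$ be the subscheme defined by the generators of $I$. The
\emph{Segre zeta function} is the power series $\zeta_I(t)$ such that
\[
\iota_*s(Z_N,\Pbb^N)=\zeta_I(H)\cap[\Pbb^N]\qquad\text{for all $N\ge n$.}
\]
He proved that $\zeta_I(t)\prod(1+d_it)$ is a polynomial if $I$ is generated by forms of degrees
$d_i$, and that $\zeta_I$ only depends on the integral closure of $I$. Recall that $J\subseteq I$
is a \emph{reduction} of $I$ if the two ideals have the same integral closure. It follows that a
pole can only come from a generator of a homogeneous reduction that is minimal under inclusion.
This leaves the converse question.

\begin{problem}
Which generators of a minimal homogeneous reduction of $I$ contribute poles to $\zeta_I$?
\end{problem}

The theory is surveyed in \cite{A22}. Rationality has since been extended to relative and mixed
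zeta functions by Jorgenson \cite{J} and Cid-Ruiz \cite{CR}, and log-concavity properties of
numerators are proven in \cite{A24} and \cite{CR}. These results work with the denominator given
by a set of generators. We know of no earlier work determining which factors of that denominator
survive. The simplest guess, that all do when the reduction is minimal, is wrong.

\begin{example}\label{ex:first}
Let $I=(x^2,xy,z^4)$. The forms of degree less than $4$ in $I$ are divisible by $x$, while $I$ has
height $2$. So every homogeneous reduction of $I$ needs a generator of degree at least $4$; the
minimal ones have generators of degrees $2,2,4$. However, Lemma~\ref{lem:rules} below gives
\[
\zeta_I(t)=\frac{t(1+4t)}{(1+2t)^2}\cdot\frac{4t}{1+4t}=\frac{4t^2}{(1+2t)^2},
\]
which is the zeta function of a complete intersection of two quadrics.
\qede\end{example}

\subsection{}
Our first result shows that the Problem does not depend on the choice of the reduction, and
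identifies degrees that can never cancel.

\begin{thmI}
Let $I$ be a homogeneous ideal.
\begin{enumerate}
\item[(a)] The degrees $d_1\le\dots\le d_r$ of the minimal generators are the same for all minimal
homogeneous reductions of $I$.
\item[(b)] The order of the pole of $\zeta_I$ at $-1/d$ is at most the number of indices $i$ with
$d_i=d$. Equality holds if $d=d_1$ or $d=d_2$.
\end{enumerate}
\end{thmI}

We call $D(I)=(d_1,\dots,d_r)$ the \emph{degree sequence} of $I$. The \emph{pole sequence} $P(I)$
lists each $d$ as many times as the order of the pole at $-1/d$. Thus $P(I)$ is a subsequence of
$D(I)$, and it contains every entry of $D(I)$ that is at most $d_2$. Our main result is that, up
to scale, nothing more can be said.

\begin{thmII}
Let $D=(d_1\le\dots\le d_r)$ be a sequence of positive integers with $r\ge2$, and let $P$ be a
subsequence. The following are equivalent.
\begin{enumerate}
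\item[(i)] There are an integer $c>0$ and a homogeneous ideal $I$ such that $D(I)=cD$ and
$P(I)=cP$.
\item[(ii)] Every entry of $D$ omitted from $P$ is larger than $d_2$.
\end{enumerate}
If these conditions hold, $I$ may be chosen to be a monomial ideal whose zeta function is that of a
complete intersection with degrees $cP$.
\end{thmII}

In particular, the number of generators that are missed by the zeta function is unbounded. The
largest degree $d_r$ is of special interest: by a theorem of Kodiyalam \cite{K}, it is the slope of
the Castelnuovo--Mumford regularity of $I^k$ for $k\gg0$. We see that this slope is not determined
by the Segre classes of the schemes $Z_N$, even when these are known for all $N$.

To prove Theorem~I we degenerate the Rees algebra of $I$ to a union of coordinate subspaces, as in
the theory of multidegrees (\cite{MS}, Chapter~8). At the two lowest degrees, the leading
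contributions of these subspaces can be arranged to have the same sign. The construction for
Theorem~II alternates two operations. Multiplying an ideal by a form creates a zero of the zeta
function. Adding a generator in a new variable then creates a pole, which we place on that zero.
The second step rests on the multiplicativity of Segre classes of subschemes defined in disjoint
sets of variables, a case of the product formula of Aluffi and Faber (\cite{AF}, Lemma~3.1).

\subsection{}
The factor $c$ cannot be dropped from Theorem~II. For sequences of length three we can say exactly
when it is needed.

\begin{thmIII}
Let $d_1\le d_2<d_3$ be positive integers. There is a homogeneous ideal $I$ with
$D(I)=(d_1,d_2,d_3)$ and $P(I)=(d_1,d_2)$ if and only if $d_3\le d_1d_2$.
\end{thmIII}

We do not have an unscaled statement of this kind for $r\ge4$.

In the ideals used for Theorems~II and~III, the two lowest generators have a common factor. One
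might therefore hope that cancellation is caused by reducible or nonreduced schemes. This is not
the case.

\begin{thmIV}
There is a nonsingular, irreducible, arithmetically Cohen--Macaulay threefold in $\Pbb^6$ whose
homogeneous ideal $I$ has degree sequence $(6,6,6,8)$ and satisfies
\[
\zeta_I(t)=\frac{216\,t^3}{(1+6t)^3}.
\]
\end{thmIV}

\section{Proof of Theorem I}

It will be convenient to allow the variables of $S$ to have arbitrary positive integer degrees. We
say that $S$ is \emph{standard} if they all have degree $1$, as in the introduction. Let $\fm$ be
the ideal generated by the variables. We use the Rees algebra, the associated graded ring, and the
fiber ring of $I$:
\[
R(I)=\bigoplus_{k\ge0}I^k,\qquad G(I)=\bigoplus_{k\ge0}I^k/I^{k+1},\qquad
F(I)=\bigoplus_{k\ge0}I^k/\fm I^k.
\]
These rings are bigraded: a form of degree $j$ in $I^k$ has bidegree $(j,k)$. If $I$ is generated
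by forms of degrees $d_1,\dots,d_r$, all three are quotients of $S[y_1,\dots,y_r]$, with $y_i$ of
bidegree $(d_i,1)$. The ring $R(I)$ is a domain of dimension $n+1$, and $\Spec G(I)$ has pure
dimension $n$ (\cite{F}, B.6.6).

\subsection{The degree sequence}
Write $I/\fm I=\bigoplus_dV_d$, with $V_d$ in degree $d$. Then $\Spec F(I)$ is a cone in
$\bigoplus_dV_d^*$. Set
\[
\Phi_d=\Spec F(I)\cap V_d^*,\qquad e_d(I)=\dim\Phi_d.
\]
We recall the criterion of Northcott and Rees (\cite{HS}, \S8.2): a set of forms in $I$ generates a
reduction if and only if their classes in $I/\fm I$ have no common zero on $\Spec F(I)$ other than
the origin.

\begin{prop}\label{prop:degrees}
Every set of forms generating a reduction of $I$ contains at least $e_d(I)$ forms of degree $d$.
Every homogeneous reduction contains a minimal one, and a minimal one has exactly $e_d(I)$ minimal
generators of degree $d$.
\end{prop}

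\begin{proof}
Let $W\subseteq\Spec F(I)$ be the common zero locus of a set of forms in $I$. It is closed, and
invariant under the two-dimensional torus defined by the bigrading. Suppose that $p=\sum p_j\in W$
is nonzero, with $p_j\in V_j^*$, and let $d$ be the least index with $p_d\ne0$. Then
$\sum\lambda^{j-d}p_j\in W$ for all $\lambda\ne0$. Letting $\lambda\to0$ gives $p_d\in W\cap\Phi_d$.
Forms of degree other than $d$ vanish on $\Phi_d$. Hence the set generates a reduction if and only
if, for each $d$, its members of degree $d$ have no common zero on $\Phi_d$ other than the origin.
This proves the first assertion.

It also shows that if $J$ is a homogeneous reduction, then we obtain a reduction $J'\subseteq J$ by
taking $e_d(I)$ general forms of degree $d$ in $J$ for each $d$. These forms are linearly
independent in $V_d$, since fewer linear forms could not cut $\Phi_d$ down to the origin. So
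$J'/\fm J'\to I/\fm I$ is injective. If $J''\subseteq J'$ is a homogeneous reduction of $I$, its
image in $V_d$ has dimension at least $e_d(I)$, and hence equals that of $J'$. Thus
$J''+\fm J'=J'$, and $J''=J'$ by Nakayama's lemma. So $J'$ is minimal, and $J=J'$ if $J$ is
minimal.
\end{proof}

This proves Theorem~I(a): the integer $d$ occurs $e_d(I)$ times in $D(I)$. Note that $D(I)$ only
depends on the bigraded ring $F(I)$.

\subsection{Hilbert series}
Let $A$ be a bigraded polynomial ring, in which each variable $v$ has a bidegree $(a_v,b_v)$ with
$a_v>0$ and $b_v\ge0$. Put $w_v(t)=a_vt+b_v$. For a bigraded quotient $M=A/\fa$, let
$H_M(q,z)=\sum\dim M_{j,k}\,q^jz^k$. The following is the standard computation of a multidegree
from an initial ideal.

\begin{lemma}\label{lem:initial}
Assume that $\Spec M$ has pure dimension $m$, and fix a monomial order. Then the irreducible
components of $\Spec(A/\ini\fa)$ are coordinate subspaces $L_\sigma$, whose coordinates are sets
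$\sigma$ of $m$ variables. If $\mu_\sigma>0$ is the multiplicity of $L_\sigma$, then for $t>0$
\begin{equation}\label{eq:eps}
\epsilon_M(t):=\lim_{\delta\to0^+}\delta^mH_M(e^{-\delta t},e^{-\delta})
=\sum_\sigma\frac{\mu_\sigma}{\prod_{v\in\sigma}w_v(t)}.
\end{equation}
\end{lemma}

\begin{proof}
The Gr\"obner degeneration is a flat family over the affine line, trivial away from the origin,
with general fiber $\Spec M$. Its total space has pure dimension $m+1$. The special fiber
$\Spec(A/\ini\fa)$ is a Cartier divisor in it, so it has pure dimension $m$. Its components are
coordinate subspaces because $\ini\fa$ is a monomial ideal.

The ring $A/\ini\fa$ has the same Hilbert series as $M$. It has a finite filtration whose quotients
are shifted coordinate rings of coordinate subspaces, and $L_\sigma$ occurs $\mu_\sigma$ times. The
subspace with coordinates $\tau$ has Hilbert series $\prod_{v\in\tau}(1-q^{a_v}z^{b_v})^{-1}$.
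Shifts do not affect the limit in \eqref{eq:eps}, and subspaces of dimension less than $m$
contribute zero.
\end{proof}

\begin{prop}\label{prop:hilbert}
If $S$ is standard, then for $t>0$
\begin{equation}\label{eq:G}
\zeta_I(t)=\lim_{\delta\to0^+}\frac{H_{G(I)}(e^{-\delta t},e^{-\delta})}{H_S(e^{-\delta t})}.
\end{equation}
\end{prop}

\begin{proof}
Choose generators of degrees $d_1,\dots,d_r$ and apply Lemma~\ref{lem:initial} to $G(I)$. Since
$H_S(q)=(1-q)^{-n}$, the right-hand side of \eqref{eq:G} is
\begin{equation}\label{eq:num}
t^n\epsilon_{G(I)}(t)=\frac{\sum_\sigma\mu_\sigma\prod_{v\notin\sigma}w_v(t)}{\prod_i(1+d_it)},
\end{equation}
where each product in the numerator has $r$ factors.

Let $E=\bigoplus\cO(d_i)$ on $\Pbb^N$, let $\pi:P(E\oplus1)\to\Pbb^N$ be the bundle of lines, and
let $\xi=c_1(\cO(1))$ on it. The generators embed the normal cone $C$ of $Z_N$ in $E$, and
$P(C\oplus1)$ is defined in $P(E\oplus1)$ by the equations of $G(I)$. Here the variable $v$ is a
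section of a line bundle with first Chern class $a_vH+b_v\xi$. The Gr\"obner degeneration therefore
gives a rational equivalence
\[
[P(C\oplus1)]=\sum_\sigma\mu_\sigma\prod_{v\notin\sigma}(a_vH+b_v\xi).
\]
By definition, $\iota_*s(Z_N,\Pbb^N)=\pi_*\bigl(\sum_{i\ge0}\xi^i\cap[P(C\oplus1)]\bigr)$. As $\pi$
has relative dimension $r$, for $0\le j\le r$ we have
\[
\pi_*\Bigl(\sum_{i\ge0}\xi^{i+j}\Bigr)=c(E)^{-1}=\prod_i(1+d_iH)^{-1}.
\]
So the Segre class is computed by setting $\xi=1$ in $[P(C\oplus1)]$ and multiplying by
$c(E)^{-1}$. The result is \eqref{eq:num} evaluated at $H$.
\end{proof}

If $S$ is not standard, we take \eqref{eq:G} as the definition of $\zeta_I$; the limit is a rational
function by Lemma~\ref{lem:initial}. In all cases $zH_{G(I)}=H_S-(1-z)H_{R(I)}$, and hence
\begin{equation}\label{eq:R}
1-\zeta_I(t)=\lim_{\delta\to0^+}
\frac{\delta\,H_{R(I)}(e^{-\delta t},e^{-\delta})}{H_S(e^{-\delta t})}.
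\end{equation}
The facts that we need from \cite{A17} follow quickly from these formulas.

\begin{corol}[\cite{A17}]\label{cor:known}
Let $S$ be standard. If $I$ is generated by forms of degrees $d_1,\dots,d_r$, then
$\zeta_I(t)\prod(1+d_it)$ is a polynomial with leading term $d_1\cdots d_r\,t^r$. If $J$ is a
homogeneous reduction of $I$, then $\zeta_J=\zeta_I$.
\end{corol}

\begin{proof}
Since $R(I)$ has codimension $r-1$ in $S[y_1,\dots,y_r]$, \eqref{eq:R} and Lemma~\ref{lem:initial}
show that $(1-\zeta_I)\prod(1+d_it)$ is a polynomial of degree at most $r-1$. This gives the first
assertion. For the second, $R(I)$ is finite over $R(J)$, with the same field of fractions. So the
module $R(I)/R(J)$ has dimension at most $n$, and does not contribute to \eqref{eq:R}.
\end{proof}

\subsection{The two lowest degrees}
We now prove Theorem~I(b). By Corollary~\ref{cor:known} we may replace $I$ by a minimal homogeneous
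reduction; this does not change $D(I)$. Then $I$ is generated by forms of degrees
$D(I)=(d_1,\dots,d_r)$, and the same corollary gives the upper bound on the order of the poles.

Let $d=d_1$ or $d=d_2$, and put $e=e_d(I)$. At most one generator has degree less than $d$. Set
\[
M=\begin{cases}R(I)&\text{if $d=d_1$,}\\ R(I)/y_1R(I)&\text{if $d>d_1$.}\end{cases}
\]
Since $R(I)$ is a domain, $\Spec M$ has pure dimension $m$, where $m=n+1$ in the first case and
$m=n$ in the second. In the second case $H_M=(1-q^{d_1}z)H_{R(I)}$. By \eqref{eq:R}, the function
$1-\zeta_I$ equals $t^n\epsilon_M$ in the first case and $t^n\epsilon_M/(1+d_1t)$ in the second. In
both cases it suffices to show that $\epsilon_M$ has a pole of order $e$ at $-1/d$.

Write $M=A/\fa$, where the variables of $A$ are the $x_j$ and the $y_i$ with $d_i\ge d$. Let $\tau$
be the set of the $y_i$ with $d_i=d$. It has $e$ elements, so
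$\dim V_d^*=e=\dim\Phi_d$. Therefore $\Phi_d=V_d^*$, and $\Spec M$ contains the whole coordinate
subspace $L_\tau$. In other words, $\fa$ is contained in the ideal generated by the variables
outside $\tau$. The same then holds for $\ini\fa$. It follows that at least one of the sets
$\sigma$ in \eqref{eq:eps} contains $\tau$.

Multiply \eqref{eq:eps} by $(1+dt)^e$ and evaluate at $t=-1/d$. The terms with
$\sigma\not\supseteq\tau$ vanish, and we are left with the nonempty sum
\begin{equation}\label{eq:lead}
\sum_{\sigma\supseteq\tau}\frac{\mu_\sigma}{\prod_{v\in\sigma\smallsetminus\tau}w_v(-1/d)}.
\end{equation}
For $v=x_j$ we have $w_v(-1/d)=-1/d<0$. For $v=y_i\notin\tau$ we have $w_v(-1/d)=1-d_i/d<0$. Each
denominator in \eqref{eq:lead} has $m-e$ factors, so every term has sign $(-1)^{m-e}$. The sum is
therefore nonzero, and this completes the proof of Theorem~I.

\begin{remark}
If two generators have degree less than $d$, one would like to divide by both $y_1$ and $y_2$. But
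these may vanish together on a divisor of $\Spec R(I)$, and the argument breaks down. This is what
happens in Example~\ref{ex:first}, along the proper transform of $x=0$.
\qede\end{remark}

\section{Proof of Theorem II}

\subsection{Three operations}
We need to follow both $\zeta_I$ and $D(I)$ through some simple constructions. The formulas for the
zeta function are known: (a) reflects the product formula of \cite{AF}, Lemma~3.1, and (b) is the
residual intersection formula of \cite{F}, Proposition~9.2. We derive them along with the
statements on degree sequences. Unions of sequences are taken with multiplicity.

\begin{lemma}\label{lem:rules}
Let $I\subseteq S$ be a homogeneous ideal.
\begin{enumerate}
\item[(a)] Let $J$ be a homogeneous ideal in a polynomial ring $S'$, and let $I+J$ be the ideal
generated by $I$ and $J$ in $S\otimes S'$. Then
\[
\zeta_{I+J}=\zeta_I\,\zeta_J,\qquad D(I+J)=D(I)\cup D(J).
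\]
\item[(b)] Let $f\in S$ be a nonzero form of degree $a$. Then $D(fI)$ is obtained by adding $a$ to
each entry of $D(I)$, and
\[
1-\zeta_{fI}(t)=\frac1{1+at}\left(1-\zeta_I\Bigl(\frac t{1+at}\Bigr)\right).
\]
\item[(c)] Let $S\to S'$ be a homomorphism of graded polynomial rings which multiplies degrees by
$c$ and maps the variables to a regular sequence. Then
\[
\zeta_{IS'}(t)=\zeta_I(ct),\qquad D(IS')=cD(I).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $(I+J)^k=\sum_{i+j=k}I^i\otimes J^j$. Choosing homogeneous bases of $S$ and $S'$
compatible with the powers of $I$ and $J$, we see that $G(I+J)=G(I)\otimes G(J)$. The first formula
follows from \eqref{eq:G}. Dividing by the variables gives $F(I+J)=F(I)\otimes F(J)$. So the cone
$\Phi_d$ of $I+J$ is the product of those of $I$ and $J$, and $e_d(I+J)=e_d(I)+e_d(J)$.

(b) Multiplication by $f^k$ on $I^k$ gives an isomorphism of $S$-algebras $R(I)\to R(fI)$, taking
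bidegree $(j,k)$ to $(j+ak,k)$. This proves the statement on degree sequences, and shows that
$H_{R(fI)}(q,z)=H_{R(I)}(q,q^az)$. Now apply \eqref{eq:R} to $I$, with $\delta(1+at)$ in place of
$\delta$ and $t/(1+at)$ in place of $t$.

(c) Multiplying the degrees of the variables of $S$ by $c$ replaces $\zeta_I(t)$ with $\zeta_I(ct)$
and $D(I)$ with $cD(I)$. So we may assume $c=1$. By the hypothesis on the variables, $S'$ is a free
graded $S$-module. Hence $G(IS')=G(I)\otimes_SS'$, and the quotient in \eqref{eq:G} is unchanged.
Also $F(IS')=R(I)\otimes_SS'\otimes_{S'}\Cbb=F(I)$.
\end{proof}

For a principal ideal generated in degree $d$ we have $D=(d)$ and $\zeta=dt/(1+dt)$. So (a) and (c)
recover \eqref{eq:ci}.

\subsection{Cancelling poles}
In the rest of this section all polynomial rings are standard. The key case of Theorem~II is the one
in which only the two lowest degrees survive.

\begin{prop}\label{prop:hide}
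Let $0<d_1\le d_2$ be rational numbers, and let $h_1,\dots,h_m$ be rational numbers larger than
$d_2$. Then there are an integer $c>0$ and a monomial ideal $I$ such that
\[
D(I)=(cd_1,cd_2)\cup(ch_1,\dots,ch_m),\qquad
\zeta_I(t)=\frac{cd_1t}{1+cd_1t}\cdot\frac{cd_2t}{1+cd_2t}.
\]
\end{prop}

\begin{proof}
If the statement holds for some $c$, then it holds for every positive multiple of $c$: replace the
variables by their powers, and use Lemma~\ref{lem:rules}(c).

We argue by induction on $m$. For $m=0$, clear denominators and take $I=(x^{cd_1},y^{cd_2})$. For
$m>0$, put
\[
a=\frac{d_1d_2}{h_m}.
\]
Since $h_m>d_2$, we have $0<a<d_1$. So the induction hypothesis applies to the numbers $d_1-a$,
$d_2-a$ and $h_1-a,\dots,h_{m-1}-a$. Multiplying the $d_i$ and the $h_i$ by a common factor
multiplies $a$ by the same factor. After doing so with a sufficiently divisible integer, we may
assume that $a$, the $d_i$ and the $h_i$ are integers, and that there is a monomial ideal $J$ with
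\begin{gather*}
D(J)=(d_1-a,d_2-a)\cup(h_1-a,\dots,h_{m-1}-a),\\
1-\zeta_J(t)=\frac{1+(d_1+d_2-2a)t}{(1+(d_1-a)t)(1+(d_2-a)t)}.
\end{gather*}
Let $f$ be a monomial of degree $a$ in the ring of $J$. By Lemma~\ref{lem:rules}(b),
\[
D(fJ)=(d_1,d_2)\cup(h_1,\dots,h_{m-1}),\qquad
1-\zeta_{fJ}(t)=\frac{1+(d_1+d_2-a)t}{(1+d_1t)(1+d_2t)}.
\]
By the choice of $a$, this gives
\[
\zeta_{fJ}(t)=\frac{at+d_1d_2t^2}{(1+d_1t)(1+d_2t)}=\frac{at\,(1+h_mt)}{(1+d_1t)(1+d_2t)}.
\]
Now let $z$ be a new variable, and put $I=fJ+(z^{h_m})$. By Lemma~\ref{lem:rules}(a), the degree
sequence acquires the entry $h_m$, while
\[
\zeta_I(t)=\zeta_{fJ}(t)\cdot\frac{h_mt}{1+h_mt}=\frac{d_1d_2t^2}{(1+d_1t)(1+d_2t)},
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem II]
Theorem~I shows that (i) implies (ii). Assume (ii), and apply Proposition~\ref{prop:hide} to $d_1$,
$d_2$ and the entries $h_1,\dots,h_m$ of $D$ omitted from $P$. For each entry $p$ of $P$ after the
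first two, add to the resulting ideal the $cp$-th power of a new variable. By
Lemma~\ref{lem:rules}(a), we obtain a monomial ideal with degree sequence $cD$ and zeta function
$\prod_{p\in P}cpt/(1+cpt)$.
\end{proof}

\begin{example}
Start from the ideal $J=(x^2,xy,z^4)$ of Example~\ref{ex:first}, and take $f=x$ and $h_m=9$. The
resulting ideal $(x^3,x^2y,xz^4,w^9)$ has degree sequence $(3,3,5,9)$, and its zeta function is
$9t^2/(1+3t)^2$.
\qede\end{example}

\section{Proof of Theorem III}

Let $I$ be an ideal of height at least $2$ in a standard polynomial ring. Put
\[
b(I)=\sum_{\mathfrak p}e(I_{\mathfrak p})\deg\mathfrak p,
\]
where $\mathfrak p$ ranges over the primes of height $2$ containing $I$, and $e(\cdot)$ is the
Samuel multiplicity. Then $\zeta_I(t)=b(I)t^2+O(t^3)$ (\cite{F}, Example~4.3.4). If $I$ is generated
by three forms, of degrees $d_1,d_2,d_3$, then Corollary~\ref{cor:known} gives
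\begin{equation}\label{eq:three}
\zeta_I(t)=\frac{b(I)\,t^2+d_1d_2d_3\,t^3}{(1+d_1t)(1+d_2t)(1+d_3t)}.
\end{equation}
So for $d_1\le d_2<d_3$ we have $P(I)=(d_1,d_2)$ if and only if $b(I)=d_1d_2$.

\subsection{The bound}
Assume that $D(I)=(d_1,d_2,d_3)$ and $P(I)=(d_1,d_2)$. Passing to a minimal homogeneous reduction,
we may assume that $I=(f_1,f_2,f_3)$ with $\deg f_i=d_i$.

Write $I=fI'$, where $f$ is the greatest common divisor of the $f_i$. Its degree $a$ is less than
$d_1$, as $I$ is not principal. By Lemma~\ref{lem:rules}(b), the sequences $D(I')$ and $P(I')$ are
obtained from those of $I$ by subtracting $a$. The inequality $d_3-a\le(d_1-a)(d_2-a)$ implies
$d_3\le d_1d_2$. So we may assume that $a=0$. Then $I$ has height at least $2$, and $b(I)=d_1d_2$.

Suppose that $f_1$ and $f_2$ are coprime, and let $J=(f_1,f_2)$. By B\'ezout's theorem,
$b(J)=d_1d_2=b(I)$. Since $J\subseteq I$, this forces each minimal prime $\mathfrak p$ of $J$ to
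contain $I$, with $e(I_{\mathfrak p})=e(J_{\mathfrak p})$. We now use B\"oger's extension of Rees's
multiplicity theorem (\cite{HS}, \S11.3): if $J$ is generated by a regular sequence in a regular
local ring, $J\subseteq I\subseteq\sqrt J$, and the multiplicities agree at all minimal primes of
$J$, then $J$ is a reduction of $I$. Applied at $\fm$, this contradicts the fact that $D(I)$ has
three entries.

Hence $f_1$ and $f_2$ have a common factor $g$ of positive degree. It is coprime to $f_3$, and
$I\subseteq(g,f_3)$. Therefore
\[
d_1d_2=b(I)\ge b\bigl((g,f_3)\bigr)=d_3\deg g\ge d_3.
\]

\subsection{The construction}
Conversely, assume that $d_2<d_3\le d_1d_2$; in particular $d_1\ge2$. Put
\[
a=\max(1,\,d_1+d_2-d_3),\qquad k=d_1d_2-ad_3.
\]
Then $1\le a<d_1$. We claim that
\[
0\le k\le(d_1-a)(d_2-a).
\]
If $a=1$, the first inequality is our assumption. If $a=d_1+d_2-d_3$, then
$k=(d_3-d_1)(d_3-d_2)>0$. The second inequality is equivalent to $d_3\ge d_1+d_2-a$, which holds by
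the choice of $a$.

Choose plane curves $g_1=0$ and $g_2=0$, of degrees $d_1-a$ and $d_2-a$, meeting transversally in a
set $\Gamma$ of $(d_1-a)(d_2-a)$ points. The Koszul resolution shows that $\Gamma$ imposes
independent conditions on forms of each degree $\ge d_1+d_2-2a-2$. So there is a nonzero form $f_3$
of degree $d_3$ vanishing at exactly $k$ points of $\Gamma$. (If $k=|\Gamma|$, take a multiple of
$g_1$.) Let $g$ be a form of degree $a$ that is coprime to $f_3$ and vanishes at no point of
$\Gamma$, and set
\[
I=(gg_1,\,gg_2,\,f_3).
\]
The subscheme of $\Pbb^2$ defined by $I$ is the disjoint union of $k$ reduced points and of the
complete intersection $g=f_3=0$. Thus $I$ has height $2$, and $b(I)=k+ad_3=d_1d_2$. By
\eqref{eq:three}, $P(I)=(d_1,d_2)$.

By Proposition~\ref{prop:degrees}, $D(I)$ is a subsequence of $(d_1,d_2,d_3)$, and it contains
$P(I)$. It also contains $d_3$: the forms of degree at most $d_2$ in $I$ are divisible by $g$, so
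they cannot generate a reduction of an ideal of height $2$. Hence $D(I)=(d_1,d_2,d_3)$, completing
the proof of Theorem~III.

\section{Proof of Theorem IV}

Let $J$ be the ideal generated by the maximal minors of a generic $2\times3$ matrix $(u_{ij})$. It
defines the Segre threefold $\Pbb^1\times\Pbb^2\subseteq\Pbb^5$, which is arithmetically
Cohen--Macaulay. With suitable signs for the minors, $R(J)$ is the complete intersection defined by
\[
\sum_ju_{1j}y_j=\sum_ju_{2j}y_j=0.
\]
Indeed, these equations hold in $R(J)$. Over $y\ne0$ they define a vector bundle of rank $4$, and
the locus $y=0$ has dimension $6$. So they define an integral complete intersection of dimension
$7=\dim R(J)$.

It follows that $F(J)=\Cbb[y_1,y_2,y_3]$. Give the $u_{ij}$ degree $3$. Then $D(J)=(6,6,6)$, the two
equations have bidegree $(9,1)$, and \eqref{eq:R} gives
\[
\zeta_J(t)=1-\frac{(1+9t)^2}{(1+6t)^3}=\frac{27t^2(1+8t)}{(1+6t)^3}.
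\]
Let $z$ be a new variable of degree $8$, and put $I_0=J+(z)\subseteq T=\Cbb[u_{ij},z]$. By
Lemma~\ref{lem:rules}(a),
\begin{equation}\label{eq:six}
D(I_0)=(6,6,6,8),\qquad\zeta_{I_0}(t)=\frac{216\,t^3}{(1+6t)^3}.
\end{equation}

Now let $Y\subseteq\Pbb^6$ be a nonsingular hypersurface defined by a form $h$ of degree $8$, and
choose six cubic forms $g_{ij}$ with no common zero on $Y$. They define a finite morphism
$Y\to\Pbb^5$. Replace them by general linear combinations. By Kleiman's transversality theorem
\cite{Kl}, the scheme-theoretic inverse image $X$ of the Segre threefold is then nonsingular, of
pure dimension~$3$.

The seven forms $g_{ij},h$ have no common zero in $\Pbb^6$, so they are a regular sequence in the
homogeneous coordinate ring $S$ of $\Pbb^6$. The map $T\to S$ given by $u_{ij}\mapsto g_{ij}$ and
$z\mapsto h$ is thus finite and flat, and preserves degrees. The ideal $I=I_0S$ defines $X$. The ring
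$S/I$ is finite and free over $T/I_0$, so it is Cohen--Macaulay of dimension $4$. Hence $I$ is
saturated and $X$ is connected. Being nonsingular, $X$ is irreducible, and $I$ is its homogeneous
ideal. By Lemma~\ref{lem:rules}(c), the degree sequence and the zeta function of $I$ are those given
in \eqref{eq:six}. This proves Theorem~IV.

\end{document}
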